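\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{The Best Low-Rank Approximation of the Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $m$-th level of the signature of a $d$-dimensional process is a tensor with $d^m$ entries. We determine how well it can be approximated by tensors of rank $r$. First, for every continuous martingale the error is at most of order $r^{-1/2}(\log r)^{\lfloor m/2\rfloor-1}$, whatever the dimension, and there is a corresponding sharp rate for H\"older paths. Next, for Brownian motion and all well-conditioned martingales, we find the exact asymptotics of the error, with its constant, at every level and for $1\ll r\le d^{\lfloor m/2\rfloor-\varepsilon}$. The error is asymptotically equal to the singular value tail of one flattening. Thus the Eckart--Young theorem, which fails for general tensors, holds asymptotically for signatures. Finally, we prove lower bounds up to ranks of order $d^{m-1}$, which are sharp at level three.
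\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_t)_{t\in[0,1]}$ be a process in $\R^d$. The $m$-th level of its signature is
\[
S^m(X)=\int_{\Delta_m}dX_{t_1}\otimes\cdots\otimes dX_{t_m},\qquad \Delta_m=\{0<t_1<\dots<t_m<1\}.
\]
For martingales we use It\^o integrals unless stated otherwise. The antisymmetric part of $S^2$ is L\'evy's area matrix. Our main example is $W=B/\sqrt d$, where $B$ is a standard Brownian motion. It satisfies $\E|S^m(W)|^2=1/m!$ in the Euclidean norm.

\subsection*{The Low-Rank Problem.}
The rank of a tensor is the least number of products $x_1\otimes\cdots\otimes x_m$ that sum to it. A tensor of rank $r$ is described by $mrd$ numbers rather than $d^m$. We study
\[
\delta_r(T)=\inf\{|T-U|:\rank U\le r\}.
\]
For matrices, the Eckart--Young theorem expresses $\delta_r$ through singular values. Dela Cruz and Oberhauser \cite{DO} recently found the law of the singular values of L\'evy's area matrix, and thereby explained why $S^2(W)$ is close to low rank. They asked what happens at higher levels, and whether there is a general reason for low-rank structure beyond Brownian motion.

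For $m\ge3$ there is no spectral formula for $\delta_r$. The infimum need not be attained \cite{dSL}, and computing it is NP-hard already for $r=1$ \cite{HL}. Matrices do provide lower bounds. Let $T^\flat$ be the matrix whose rows are indexed by the odd slots of $T$ and whose columns are indexed by the even slots, and let $s_1(T)\ge s_2(T)\ge\cdots$ be its singular values. Then
\[
\delta_r(T)\ \ge\ \delta^\flat_r(T):=\Big(\sum_{k>r}s_k(T)^2\Big)^{1/2}.
\]
For a general tensor the two sides can be far apart. We show that for signatures they are asymptotically equal, and we compute them.

\subsection*{Contributions.}
Fix $m\ge2$ and put $q=\lfloor m/2\rfloor$.
\begin{enumerate}
\item For every continuous martingale $M$ with $\tr\langle M\rangle_1\le1$, in any dimension,
\[
\E\,\delta_r(S^m(M))^2\le C_m\,\frac{(\log 2r)^{2q-2}}{r}.
\]
For paths of H\"older regularity $H>1/2$ the error is at most of order $r^{1/2-2H}(\log 2r)^{2H(q-1)}$. Fractional Brownian motion attains this rate (Theorems \ref{thm:mart} and \ref{thm:young}).

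\item The main result is an exact law (Theorem \ref{thm:main}). If $m\ge4$ and $d,r\to\infty$ with $\log d/\log r\to\beta$, then in probability
\[
\frac{\sqrt r}{(\log r)^{q-1}}\,\delta_r(S^m(W))\longrightarrow\frac{b_q(\beta)}{\pi^q\,q!},
\]
where $b_q$ is an explicit spline, positive exactly when $\beta>1/q$. For $m=2,3$ and $1\ll r\ll d$ the limit is $1/\pi$. The limit is the same for $\delta_r^\flat$, for the Stratonovich signature, and for every martingale whose covariance is well conditioned.

\item Flattenings give no information once $r\ge d^q$. For all $1\le r\le c_md^{m-1}$ we prove
\[
\E\,\delta_r(S^m(W))^2\ge c_m\prod_{j=0}^{m-2}\min\Big(1,\frac{d^j}{r}\Big).
\]
At level three this is sharp up to constants throughout the range (Theorem \ref{thm:over}).
\end{enumerate}

\subsection*{Previous Work.}
The closest work is \cite{DO}. It shows that the singular values of L\'evy's area matrix form a determinantal process with a Cauchy limit, and that the $k$-th pair lies near $d/(\pi(2k-1))$. This is the source of the constant $1/\pi$ above, and for Brownian motion at level two it is much finer than our results. Low-rank methods for signatures were developed for machine learning in \cite{KO,TBO}. Bayer and Redmann \cite{BR} reduce the dimension of signature models by linear projections. The exact rank of signature tensors is studied in \cite{AGRSS,GS}; in particular, Galuppi and Santarsiero bound it for piecewise linear paths in terms of the number of pieces. We know of no earlier sharp rate for $\delta_r(S^m)$ with $m\ge3$.

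Several of our tools are classical. Dyadic decompositions of iterated integrals are in the spirit of Christ and Kiselev \cite{CK}, and we use Maurey's sampling argument \cite{Pi}. Logarithmic factors are familiar from spectra of tensor products \cite{KNN}. Our treatment of odd levels extends the border rank identity that Strassen \cite{St} used for matrix multiplication. The use of sign patterns to bound nonlinear approximation from below goes back to Warren \cite{Wa}; see also Maiorov \cite{Ma}. We pass from distances between vectors to singular values by the negative second moment identity of \cite{TV}.

\subsection*{Outline of this Article.}
Section \ref{sec:free} tiles the simplex by boxes, each of which contributes a tensor of rank one, and derives the dimension-free bounds. The tiling also shows that the dominant terms are products of $q$ L\'evy areas over disjoint intervals. Section \ref{sec:model} solves the low-rank problem for a deterministic model of these products, and Section \ref{sec:exact} transfers the solution to signatures. Section \ref{sec:over} treats large ranks, and Section \ref{sec:conclusion} lists what remains open. Two auxiliary lemmas are proved in the appendix.

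\subsection*{Notation and conventions.}
Constants $c,C$ depend only on $m$, and on the parameters $H$ and $\kappa$ where these occur. We write $X(I)$ for the increment of $X$ over an interval $I$, and set
\[
\phi(x)=\min(1,x^{-2}),\qquad L(\lambda)=\log(e+1/\lambda),\qquad \omega(\lambda)=\lambda^{-1}L(\lambda)^{q-1}.
\]
It is convenient to penalise the rank instead of constraining it:
\[
N_\lambda(T)=\inf_U\big\{\rank U+\lambda^{-2}|T-U|^2\big\}=\min_{\rho\ge0}\big\{\rho+\lambda^{-2}\delta_\rho(T)^2\big\}.
\]
Using $\rank U^\flat$ in place of $\rank U$ gives, by Eckart--Young,
\[
N^\flat_\lambda(T)=\sum_k\min\big(1,s_k(T)^2/\lambda^2\big)\le N_\lambda(T),
\]
with equality for matrices. Both $N_\lambda$ and $N_\lambda^\flat$ are even and satisfy
\begin{equation}\label{eq:rules}
N_\lambda(T+T')^{1/2}\le N_\lambda(T)^{1/2}+N_\lambda(T')^{1/2},\qquad
N_\lambda(G^{\otimes m}T)\le\max(1,\|G\|^{2m})\,N_\lambda(T)
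\end{equation}
for linear maps $G$. To see this, add the approximants, or apply $G^{\otimes m}$ to them. If $T$ is a sum of mutually orthogonal rank-one tensors $T_k$, then keeping those with $|T_k|\ge\lambda$ gives
\begin{equation}\label{eq:orth}
N_\lambda(T)\le\sum_k\min(1,|T_k|^2/\lambda^2).
\end{equation}

\section{Dimension-Free Bounds}\label{sec:free}

The integral of $dX^{\otimes m}$ over a box $Q=I_1\times\cdots\times I_m\subset\Delta_m$ is the rank-one tensor
\[
X(Q)=X(I_1)\otimes\cdots\otimes X(I_m).
\]
Signatures are therefore close to low rank because the simplex is almost filled by few boxes. This section makes that statement quantitative.

\subsection{Tiling the Simplex}
For $t\in\Delta_m$ and $1\le i<m$, let $\ell_i\ge1$ be the first generation at which $t_i$ and $t_{i+1}$ lie in different dyadic intervals. Put $\ell_0=\ell_m=0$. Let $Q(t)=I_1\times\cdots\times I_m$, where $I_i$ is the dyadic interval of generation $\max(\ell_{i-1},\ell_i)$ containing $t_i$. Every point of $Q(t)$ has increasing coordinates, the same $\ell$, and hence the same box. So these boxes tile $\Delta_m$, up to a null set. We call $\ell$ the \emph{type} of the box and put
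\[
v=\sum_{i=1}^m\max(\ell_{i-1},\ell_i),\qquad w=\sum_{i=1}^m\min(\ell_{i-1},\ell_i),\qquad\text{so that } v+w=2\sum_i\ell_i .
\]
The box has volume $|Q|=2^{-v}$. It is \emph{$J$-regular} if exactly $q$ of the $\ell_i$ exceed $J$ and no two of these are adjacent.

\begin{lemma}[Counting Boxes]\label{lem:boxes}
At most $Cv^{q-1}2^{v/2}$ boxes have volume $2^{-v}$. Moreover,
\begin{gather}
\sum_Q\min(1,|Q|/\lambda^2)\le C\omega(\lambda)\quad\text{for all }\lambda>0,\label{eq:all}\\
\lim_{J\to\infty}\limsup_{\lambda\to0}\frac1{\omega(\lambda)}\sum_{Q\text{ not $J$-regular}}\min(1,|Q|/\lambda^2)=0.\label{eq:irr}
\end{gather}
\end{lemma}

\begin{proof}
A point of type $\ell$ has $0<t_{i+1}-t_i\le2^{1-\ell_i}$. The boxes of this type thus have total volume at most $2^{m-1}2^{-(v+w)/2}$, and there are at most $2^{m-1}2^{(v-w)/2}$ of them.

Now fix $v$ and $w$. Two adjacent entries of $\ell$ cannot both exceed $w$, so at most $\lceil(m-1)/2\rceil=q$ entries do. The sum of the entries is fixed, and each is at most $v$. Hence at most $C(w+1)^mv^{q-1}$ types have the given $(v,w)$. Summing over $w$ proves the first claim.

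One type contributes at most $C2^{-w/2}\lambda^{-1}2^{-|v/2+\log_2\lambda|}$ to the sum in \eqref{eq:all}. Summing over types gives \eqref{eq:all}. A type that is not $J$-regular either has $w>J$, or has at most $q-1$ entries exceeding $J$. Types of the first kind contribute at most $C\omega(\lambda)\sum_{w>J}(w+1)^m2^{-w/2}$. If $q\ge2$, at most $C_Jv^{q-2}$ types of the second kind have a given $(v,w)$. If $q=1$, there are finitely many in total. In either case they contribute $o(\omega(\lambda))$.
\end{proof}

\subsection{Martingales}

\begin{theorem}[Martingale Signatures]\label{thm:mart}
Let $M$ be a continuous martingale in $\R^d$ with $\tr\langle M\rangle_1\le1$. For all $r\ge1$,
\[
\E\,\delta_r(S^m(M))^2\le C\,r^{-1}(\log 2r)^{2q-2}.
\]
\end{theorem}

\begin{proof}
A time change by the trace of the bracket preserves the signature, so we may assume $d\tr\langle M\rangle_t\le dt$. Applying It\^o's isometry $m$ times gives, for every family $\mathcal Q$ of boxes of the tiling,
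\begin{equation}\label{eq:ito}
\E\Big|\sum_{Q\in\mathcal Q}M(Q)\Big|^2\le\sum_{Q\in\mathcal Q}|Q|.
\end{equation}
The sum over all boxes converges in $L^2$ to $S^m(M)$. For bounded $r$ the approximation $U=0$ suffices. For large $r$, Lemma \ref{lem:boxes} provides $v_0$ with
\begin{equation}\label{eq:v0}
\#\{Q:|Q|\ge2^{-v_0}\}\le r/2,\qquad 2^{v_0/2}\asymp r/(\log r)^{q-1}.
\end{equation}
Keep these boxes. The others have total volume at most $Cv_0^{q-1}2^{-v_0/2}\le C(\log r)^{2q-2}/r$.
\end{proof}

If $d\tr\langle M\rangle_t\le dt$, keeping the boxes with $|Q|\ge\lambda^2$ and using \eqref{eq:ito} also gives
\begin{equation}\label{eq:family}
\E\,N_\lambda\Big(\sum_{Q\in\mathcal Q}M(Q)\Big)\le\sum_{Q\in\mathcal Q}\min(1,|Q|/\lambda^2).
\end{equation}
The same proof allows a different such martingale in each slot. It also applies conditionally on the past up to time $s$, if all the boxes lie in $[s,1]^m$.

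\subsection{Extension to H\"older Paths}
Here $S^m$ is the limit of iterated Riemann sums along dyadic partitions, that is, the Young integral. The next theorem covers every continuous deterministic path with $p$-variation at most one and $p<2$: reparametrise it and take $H=1/p$.

\begin{theorem}[Young Signatures]\label{thm:young}
Let $1/2<H\le1$, and let $X$ be a process in a Hilbert space with $\|X_t-X_s\|_{L^m}\le|t-s|^H$. For all $r\ge1$,
\[
\E\,\delta_r(S^m(X))\le C\,r^{1/2-2H}(\log2r)^{2H(q-1)}.
\]
If $H<1$ and $B^H$ is a $d$-dimensional fractional Brownian motion, then
\[
\liminf_{d\to\infty}\E\,\delta_r\big(S^m(B^H/\sqrt d)\big)\ge c\,r^{1/2-2H}(\log2r)^{2H(q-1)}.
\]
\end{theorem}

\begin{proof}
\textbf{Upper bound.} H\"older's inequality gives $\E|X(Q)|\le|Q|^H$. By Lemma \ref{lem:boxes}, the series $\sum_QX(Q)$ converges absolutely in $L^1$. The boxes with all $\ell_i\le R$ sum to the Riemann sum of mesh $2^{-R}$, so the series equals $S^m(X)$. We may assume that $r$ is large. Keep the boxes in \eqref{eq:v0}, and let $A$ be the sum of $|X(Q)|$ over the others. Then $\E A\le Cr2^{-Hv_0}$.

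Draw $\lfloor r/2\rfloor$ of the other boxes independently, with probabilities $|X(Q)|/A$, and average the tensors $AX(Q)/|X(Q)|$. This is an unbiased estimate of their sum, with variance at most $A^2/\lfloor r/2\rfloor$. Hence $\delta_r\le CA/\sqrt r$, which proves the bound.

\textbf{Reduction to a deterministic path.} Normalise $x_t(\xi)=c_H(e^{it\xi}-1)|\xi|^{-H-1/2}$, viewed in the real Hilbert space $L^2(\R;\mathbb C)$, so that $\langle x_s,x_t\rangle$ is the covariance of fractional Brownian motion. A Riemann sum has the form $G^{\otimes m}F$, where $F$ is fixed and $G$ is the matrix of increments. By polar decomposition, $\delta_r(G^{\otimes m}F)$ is a continuous function of $G^\top G$. For $B^H/\sqrt d$, this Gram matrix converges to that of $x$ by the law of large numbers. The Riemann sums converge in $L^1$ uniformly in $d$, so the lower limit in the theorem is at least $\delta_r(S^m(x))$.

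\textbf{Lower bound.} Consider the periodic path
\[
y_t=\big(k^{-H-1/2}(\cos2\pi kt,\ \sin2\pi kt)\big)_{k\ge1}\in\ell^2 .
\]
Choose $\chi\in C_c^\infty(0,2)$ with $\sum_{j\in\mathbb Z}\chi(t+j)^2=1$. The path $\chi y$ is a loop, so its second level $Y$ is antisymmetric. Therefore
\[
Y=\int\chi^2\operatorname{Anti}(y\otimes dy)=\int_0^1\operatorname{Anti}(y\otimes dy),
\]
which has singular values $\pi k^{-2H}$, each twice.

Let $z$ start at $0$ and run through this loop $q$ times, in $q$ orthogonal copies of $\ell^2$, on consecutive intervals of length $1/(q+1)$. On the last interval of $[0,1]$, let it move smoothly by one unit in a further orthogonal direction, returning smoothly to $0$ after time $1$. Projecting the slots of $S^m(z)$ onto these subspaces in order yields $Y^{\otimes q}$. By \eqref{eq:divisor},
\[
\delta_r(S^m(z))\ge\sqrt r\,s_{2r}(Y^{\otimes q})\ge c\sqrt r\,\big((\log2r)^{q-1}/r\big)^{2H}.
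\]
For any vector $h$, the function $\psi(t)=\langle z_t,h\rangle$ vanishes at $0$ and has norm at most $C|h|$ in the Sobolev space $W^{H+1/2,2}(\R)$. Indeed, multiplication by $\chi$ maps the periodic Sobolev space boundedly into this one. Fourier inversion then gives $\psi(t)=\langle x_t,h'\rangle$, where $h'$ is linear in $h$ and $|h'|\le C|h|$. Thus $z_t=Gx_t$ for an operator with $\|G\|\le C$, and $\delta_r(S^m(z))\le C\delta_r(S^m(x))$.
\end{proof}

\section{Products of Areas and the Eckart--Young Property}\label{sec:model}

We now introduce a deterministic tensor that models the sum over the regular boxes. Split $\{1,\dots,n\}$ into $K>q$ consecutive blocks of even length $\nu=n/K$. Let $A_j$ be the $n\times n$ matrix that equals $n^{-1}\Omega$ on the $j$-th block and vanishes elsewhere, where
\begin{equation}\label{eq:Omega}
\Omega_{ab}=\frac12\operatorname{sgn}(b-a)-\frac{b-a}{\nu},\qquad1\le a,b\le\nu.
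\end{equation}
This is the kernel of L\'evy's area for a polygonal bridge. It is skew-symmetric and circulant. Its eigenvalues are $0$, on the constant vector, and $\frac i2\cot(\pi l/\nu)$ for $1\le l<\nu$. So the range of $A_j$ consists of vectors that are supported in block $j$ and have sum zero. Its nonzero singular values are
\begin{equation}\label{eq:sigma}
\sigma_k=\frac1{2n}\cot\frac{\pi\lceil k/2\rceil}{\nu}\le\frac1{\pi Kk},\qquad1\le k\le\nu-2 .
\end{equation}

A choice of blocks $\bj=(j_1<\dots<j_q)$ leaves $q+1$ gaps, some possibly empty. Let $g_0,\dots,g_q$ be their indicator vectors divided by $\sqrt n$. Define
\[
F=\begin{cases}\displaystyle\sum_\bj A_{j_1}\otimes\cdots\otimes A_{j_q},&m=2q,\\[3mm]
\displaystyle\sum_\bj\sum_{i=0}^qA_{j_1}\otimes\cdots\otimes A_{j_i}\otimes g_i\otimes A_{j_{i+1}}\otimes\cdots\otimes A_{j_q},&m=2q+1.\end{cases}
\]
Put $\gamma=1$ for even $m$ and $\gamma=(1-q/K)^{1/2}$ for odd $m$, and write $\sigma_\bk=\sigma_{k_1}\cdots\sigma_{k_q}$.

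\begin{proposition}[Eckart--Young for the Model]\label{prop:model}
The nonzero singular values of $F^\flat$ are the numbers $\gamma\sigma_\bk$, each repeated $\binom Kq$ times. For $0<\lambda\le1$,
\[
0\le N_\lambda(F)-N^\flat_\lambda(F)\le2^q\binom Kq\,\#\{\bk\in\mathbb N^{q-1}:k_1\cdots k_{q-1}\le1/\lambda\},
\]
where the last factor is $1$ if $q=1$.
\end{proposition}

\begin{proof}
Take singular value decompositions $A_j=\sum_k\sigma_k\,x_{jk}\otimes y_{jk}$. Each of the families $(x_{jk})$ and $(y_{jk})$ is orthonormal, and is orthogonal to every vector that is constant on blocks. Given $(\bj,\bk)$, abbreviate $x_h=x_{j_hk_h}$ and $y_h=y_{j_hk_h}$.

\textbf{Even case.} The expansion $F=\sum_{\bj,\bk}\sigma_\bk\,x_1\otimes y_1\otimes\cdots\otimes x_q\otimes y_q$ is a singular value decomposition of $F^\flat$, and each of its terms has rank one. By \eqref{eq:orth}, $N_\lambda(F)=N^\flat_\lambda(F)$.

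\textbf{Odd case: the flattening.} By skew-symmetry, $A_j=-\sum_k\sigma_k\,y_{jk}\otimes x_{jk}$. We use the first expansion to the left of $g_i$ and this one to its right. Then slot $2h$ contains $y_h$ for every $i$. Listing the odd slots first, we obtain
\begin{equation}\label{eq:svd}
F=\sum_{\bj,\bk}\sigma_\bk\,Z_{\bj\bk}\otimes(y_1\otimes\cdots\otimes y_q),
\end{equation}
where
\[
Z_{\bj\bk}=\sum_{i=0}^q(-1)^{q-i}\,x_1\otimes\cdots\otimes x_i\otimes g_i\otimes x_{i+1}\otimes\cdots\otimes x_q .
\]
The summands for distinct triples $(\bj,\bk,i)$ are orthogonal. If the indices $i$ differ, some slot pairs a gap vector with an $x$. If they agree, some slot pairs two different $x$'s. So the $Z_{\bj\bk}$ are orthogonal, with $|Z_{\bj\bk}|^2=\sum_i|g_i|^2=\gamma^2$. This identifies the singular values.

\textbf{Odd case: the rank.} Each $Z_{\bj\bk}$ is a sum of $q+1$ products. We show that, in the limit and on average, it costs only one. With $z_0=z_{q+1}=0$, consider the rank-one tensor
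\[
\Pi_{\bj\bk}(z_1,\dots,z_q)=\bigotimes_{h=0}^q\big(g_h-z_hx_h+z_{h+1}x_{h+1}\big).
\]
To obtain the monomial $z_1\cdots z_q$, one factor must contribute its gap vector. If this is factor $i$, then each factor $h<i$ must contribute $z_{h+1}x_{h+1}$, and each factor $h>i$ must contribute $-z_hx_h$. The coefficient is therefore $Z_{\bj\bk}$. Inclusion--exclusion removes the monomials that miss a variable, so
\begin{equation}\label{eq:border}
Z_{\bj\bk}=\lim_{\varepsilon\to0}\varepsilon^{-q}\sum_{E\subset\{1,\dots,q\}}(-1)^{q-|E|}\,\Pi_{\bj\bk}(\varepsilon\mathbf 1_E).
\end{equation}

Let $\Lambda=\{\bk:\gamma\sigma_\bk\ge\lambda\}$, and let $U$ be the part of \eqref{eq:svd} with $\bk\in\Lambda$. Insert \eqref{eq:border} in $U$ and fix $\varepsilon$, $\bj$ and $E$. If $E$ is the full set, the sum over $\bk$ has rank at most $\#\Lambda$. Otherwise choose $h\notin E$. Then $\Pi_{\bj\bk}(\varepsilon\mathbf 1_E)$ does not depend on $k_h$, so the sum over $k_h$ can be carried out inside slot $2h$ and yields a single product. By \eqref{eq:sigma}, the other $q-1$ indices have product at most $1/\lambda$.

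Thus $U$ is a limit of tensors whose rank exceeds $\binom Kq\#\Lambda$ by at most the bound in the proposition. Since $N^\flat_\lambda(F)=\binom Kq\#\Lambda+\lambda^{-2}|F-U|^2$, the proof is complete.
\end{proof}

\section{The Exact Low-Rank Law}\label{sec:exact}

Fix $\kappa\ge1$. A continuous martingale $M$ in $\R^d$ is \emph{well conditioned} if
\[
d\langle M\rangle_t=a_t\,dt,\qquad\tr a_t=1,\qquad a_t\le\frac\kappa d\,I .
\]
The matrix $a_t$ may be random and degenerate, and needs no regularity in $t$. The martingale $W$ corresponds to $a_t=I/d$.

For $q\ge2$ and $\beta\in[0,\infty]$, let $b_q(\beta)$ be the value at $1$ of the $q$-fold convolution of $\mathbf 1_{[0,\beta]}$. It vanishes for $\beta\le1/q$ and equals $1/(q-1)!$ for $\beta\ge1$. In between it is positive, and
\[
b_q(\beta)=\frac1{(q-1)!}\sum_{j=0}^q(-1)^j\binom qj(1-j\beta)_+^{q-1}.
\]

\begin{theorem}[Exact Law]\label{thm:main}
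Let $d,r\to\infty$ along a sequence, let $M$ be a well-conditioned martingale in $\R^d$ at each stage, and put $S=S^m(M)$.
\begin{enumerate}
\item[(i)] If $m\in\{2,3\}$, assume that $r/d\to0$, and set $\theta=1/\pi$.
\item[(ii)] If $m\ge4$, assume that $\log d/\log r\to\beta\in[0,\infty]$, and set $\theta=b_q(\beta)/(\pi^qq!)$.
\end{enumerate}
Then each of
\[
\frac{\sqrt r\,\delta_r(S)}{(\log r)^{q-1}},\qquad\frac{\sqrt r\,\delta^\flat_r(S)}{(\log r)^{q-1}},\qquad\frac{r\,s_r(S)}{(\log r)^{q-1}}
\]
converges in probability to $\theta$. The same holds for the Stratonovich signature of $W$.
\end{theorem}

In particular, $\delta_r(S)/\delta_r^\flat(S)\to1$ whenever $\theta>0$, and Theorem \ref{thm:mart} is sharp, including the power of the logarithm.

\begin{proof}
Fix $u>0$, and put $\lambda=(\log r)^{q-1}/(ur)$, $L=L(\lambda)$ and $\omega=\omega(\lambda)$. Then $L\sim\log r$ and $\omega\sim ur$. In Parts 1--4 we prove that
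\begin{equation}\label{eq:goal}
N_\lambda(S)/\omega\to2\theta\quad\text{and}\quad N^\flat_\lambda(S)/\omega\to2\theta\qquad\text{in probability}.
\end{equation}
Call a random tensor $T$ \emph{negligible} if $\E N_\lambda(T)=o(\omega)$. By \eqref{eq:rules}, adding a bounded number of negligible tensors does not affect limits of this form.

\textbf{Part 1: Reduction to products of second levels.}
Fix $J$ with $K=2^J>q$. Let $I_1,\dots,I_K$ be the dyadic intervals of generation $J$, and let $S_j$ be the second level of the signature of $M$ on $I_j$. Denote by $S^{\rm reg}$ the sum of $M(Q)$ over the $J$-regular boxes. The inequality $\ell_i>J$ says that $t_i$ and $t_{i+1}$ lie in the same $I_j$. Hence
\[
S^{\rm reg}=\sum_\bj S_{j_1}\otimes\cdots\otimes S_{j_q}
\qquad\text{or}\qquad
S^{\rm reg}=\sum_\bj\sum_{i=0}^qS_{j_1}\otimes\cdots\otimes S_{j_i}\otimes M(\Gamma_i)\otimes S_{j_{i+1}}\otimes\cdots\otimes S_{j_q}
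\]
for even and odd $m$ respectively. Here $\Gamma_0,\dots,\Gamma_q$ are the gaps that $I_{j_1},\dots,I_{j_q}$ leave in $[0,1]$. By \eqref{eq:irr} and \eqref{eq:family},
\begin{equation}\label{eq:part1}
\lim_{J\to\infty}\limsup\ \omega^{-1}\,\E N_\lambda(S-S^{\rm reg})=0 .
\end{equation}

\textbf{Part 2: Replacing second levels by discrete areas.}
Let $n$ be the largest power of two not exceeding $\sqrt{rd}$ if $q=1$, or $d/\min(\sqrt d,L)$ if $q\ge2$. In both cases $n\to\infty$ and $n=o(d)$. In addition,
\begin{equation}\label{eq:n}
n\lambda\to\infty\quad(q=1),\qquad\qquad\log(d/n)\le\log(2L),\quad\frac{\log n}L\to\beta\quad(q\ge2).
\end{equation}
Divide $[0,1]$ into $n$ equal intervals. Let $\xi_a$ and $\zeta_a$ be the increment and the second level of $M$ on the $a$-th one. With $a,b$ running over the $\nu=n/K$ intervals inside $I_j$, we have $S_j=\sum_{a<b}\xi_a\otimes\xi_b+\sum_a\zeta_a$. By \eqref{eq:Omega}, $S_j=P_j+R_j+D_j$, where
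\[
P_j=\sum_{a,b}\Omega_{ab}\,\xi_a\otimes\xi_b,\qquad
R_j=\sum_{a,b}\Big(\frac12+\frac{b-a}\nu\Big)\xi_a\otimes\xi_b,\qquad
D_j=\sum_a\Big(\zeta_a-\frac12\xi_a\otimes\xi_a\Big).
\]
We claim that replacing every $S_j$ by $P_j$ changes $S^{\rm reg}$ by a negligible tensor.

Let $\E'$ denote expectation given the past at the left end of $I_j$, and let $\mu>0$. By \eqref{eq:all} and \eqref{eq:family} at level two, $\E'N_\mu(S_j)$ and $\E'N_\mu(\sum_a\zeta_a)$ are at most $C\min(\mu^{-1},\mu^{-2})$. The matrix $R_j$ is a sum of two products of stochastic integrals with bounded deterministic integrands, so $\E'N_\mu(R_j)\le C\phi(\mu)$.

Next, $\E'|\xi_a|^4\le Cn^{-2}$, and $\E'\langle\xi_a,\xi_b\rangle^2\le\kappa/(dn^2)$ for $a\ne b$. With \eqref{eq:ito}, this gives $\E'|D_j|^2\le C/n$. It follows that
\[
\E'N_\mu(D_j)\le C\min\big(d,\ \mu^{-1},\ n^{-1}\mu^{-2}\big).
\]
Indeed, the first bound holds for every $d\times d$ matrix. The second follows from the third if $\mu\ge1/n$. If $\mu<1/n$, it holds because $\sum_a\xi_a\otimes\xi_a$ has rank at most $n$.

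Put $\mathcal K=\{1\}\cup\{n,\dots,d\}$. Once $2n\le d$, these estimates imply
\begin{equation}\label{eq:compare}
\E'N_\mu(S_j)+\E'N_\mu(P_j)\le C\sum_{k\ge1}\phi(k\mu),\qquad\E'N_\mu(S_j-P_j)\le C\sum_{k\in\mathcal K}\phi(k\mu).
\end{equation}
Likewise, the increment $g$ over a gap satisfies $\E'\phi(\mu/|g|)\le\phi(\mu)$, given the past at the start of the gap.

The change in $S^{\rm reg}$ is a sum of boundedly many tensor products $T$. Each has $q$ matrix factors $T_1,\dots,T_q$, one of the form $S_j-P_j$ and the others of the form $S_j$ or $P_j$. For odd $m$ there is also a gap increment $g$; for even $m$ set $g=1$. Singular value decompositions and \eqref{eq:orth} give
\[
N_\lambda(T)\le\sum_\bk\phi\Big(\frac{\lambda}{|g|\,s_{k_1}(T_1)\cdots s_{k_q}(T_q)}\Big).
\]
The factors belong to disjoint time intervals, and we take conditional expectations from the latest to the earliest. When $T_i$ is reached, the sum over $k_i$ equals $N_\mu(T_i)$ for a value of $\mu$ determined by the past, so \eqref{eq:compare} applies. After relabelling,
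\[
\E N_\lambda(T)\le C\sum_{k_1\in\mathcal K}\ \sum_{k_2,\dots,k_q\ge1}\phi(\lambda k_1\cdots k_q).
\]
If $q=1$, this is at most $C(1+n^{-1}\lambda^{-2})$. If $q\ge2$, Lemma \ref{lem:sums}(i) bounds it by $C\lambda^{-1}L^{q-2}(1+\log(d/n))$. Both are $o(\omega)$ by \eqref{eq:n}, which proves the claim.

\textbf{Part 3: The increments are almost orthonormal.}
The tensor obtained in Part 2 is exactly $G^{\otimes m}F$. Here $F$ is the model of Section \ref{sec:model}, and $G$ is the $d\times n$ matrix with columns $\sqrt n\,\xi_a$.

For a unit vector $x\in\R^n$ we have $Gx=Y_1$, where $Y_t=\int_0^tf\,dM$ and $f$ is a deterministic step function with $\int_0^1f^2=1$. By It\^o's formula, $|Y_t|^2=\int_0^tf^2+Z_t$ for a martingale $Z$ with $d\langle Z\rangle_t\le4\kappa d^{-1}f^2|Y_t|^2dt$. Until $|Z|$ reaches $\eta\le1$ we have $|Y|^2\le2$, and hence $\langle Z\rangle\le8\kappa/d$. The exponential martingale inequality gives
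\[
\PP\big(\big||Gx|^2-1\big|\ge\eta\big)\le2e^{-\eta^2d/(16\kappa)}.
\]
The unit sphere has a $1/4$-net with at most $9^n$ points, and the norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on that net. Since $n=o(d)$, we get $\|G^\top G-I\|\to0$ in probability. Applying \eqref{eq:rules} to $G$ and to its pseudo-inverse shows that $N_\lambda(G^{\otimes m}F)/N_\lambda(F)\to1$ in probability. The same holds for $N^\flat_\lambda$.

\textbf{Part 4: The constant.}
By Proposition \ref{prop:model} and \eqref{eq:divisor}, $N_\lambda(F)=N_\lambda^\flat(F)+o(\omega)$, and
\[
N^\flat_\lambda(F)=\binom Kq\sum_\bk\phi\Big(\frac\lambda{\gamma\sigma_\bk}\Big).
\]
For an upper bound use $\sigma_k\le1/(\pi Kk)$. For a lower bound, \eqref{eq:sigma} shows that for each $\eta>0$ there is an integer $a$ with $\sigma_k\ge(1-\eta)/(\pi Kk)$ whenever $a\le k\le\nu/a$. Lemma \ref{lem:sums}(ii) applies to both bounds by \eqref{eq:n}. Letting $\eta\to0$ gives
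\[
\frac{N^\flat_\lambda(F)}\omega\longrightarrow2\theta\cdot\gamma\,\frac{q!}{K^q}\binom Kq .
\]
By Parts 2 and 3, this is also the limit in probability of $N_\lambda(S^{\rm reg})/\omega$ and $N^\flat_\lambda(S^{\rm reg})/\omega$. It tends to $2\theta$ as $J\to\infty$. Together with \eqref{eq:part1} and \eqref{eq:rules}, this proves \eqref{eq:goal}.

\textbf{Part 5: Stratonovich integrals.}
For $W$, the Stratonovich and It\^o signatures differ by finitely many terms. In each, $p\ge1$ disjoint pairs of adjacent differentials are replaced by $(2d)^{-1}I\,dt$. Integrate out these time variables. Up to a permutation of the slots, the result is $(I/d)^{\otimes p}\otimes T$, where $T$ is an iterated It\^o integral of order $m-2p$ with a polynomial kernel. Tensoring an approximant of $T$ with $(I/d)^{\otimes p}$ gives
\[
N_\lambda\big((I/d)^{\otimes p}\otimes T\big)\le d^pN_{\lambda d^p}(T).
\]
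A monomial kernel amounts to using a martingale $\int t^jdW_t$ in each slot. So if $p<q$, then \eqref{eq:all} and \eqref{eq:family} bound the expectation by $C\lambda^{-1}L^{q-p-1}$. If $p=q$, then $T$ is a scalar or a vector, and the bound is $C\min(d^q,\lambda^{-2}d^{-q})$. This is at most $C/\lambda$, and it is $o(1/\lambda)$ when $q=1$. All the terms are negligible, so \eqref{eq:goal} holds for the Stratonovich signature as well.

\textbf{Part 6: Removing the penalty.}
Put $y_\rho=r\,\delta_\rho(S)^2/(\log r)^{2q-2}$. With $z=u^2$, \eqref{eq:goal} says that
\[
f(z):=\min_{\rho\ge0}\,(\rho/r+z\,y_\rho)\longrightarrow2\theta\sqrt z\qquad\text{for every }z>0 .
\]
By passing to subsequences and using monotonicity in $z$, we may assume that this holds almost surely for all $z$. The function $f$ is concave, and $y_\rho$ is a supergradient at $z$ when $\rho$ is a minimiser. The limit is differentiable, so for such $\rho$ we have $y_\rho\to\theta/\sqrt z$, and then $\rho/r\to\theta\sqrt z$.

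If $\theta\sqrt z<1$, then eventually $\rho\le r$ and $y_r\le y_\rho$. Optimising over $z$ gives $\limsup y_r\le\theta^2$. If $\theta>0$, the inequality $1+zy_r\ge f(z)$ at $z=\theta^{-2}$ gives $\liminf y_r\ge\theta^2$. This proves the claim for $\delta_r$, and the proof for $\delta^\flat_r$ is identical.

Finally, let $h=\lfloor\eta r\rfloor$ with $0<\eta<1$. Since the singular values decrease,
\[
(\delta_r^\flat)^2-(\delta^\flat_{r+h})^2\ \le\ h\,s_r^2\ \le\ (\delta^\flat_{r-h})^2-(\delta^\flat_r)^2 .
\]
Apply the result at the ranks $r$ and $r\pm h$, and let $\eta\to0$.
\end{proof}

\section{Ranks Beyond the Flattenings}\label{sec:over}

Every flattening of $S^m$ has rank at most $d^q$. The next theorem goes up to the order $d^{m-1}$ of the largest possible tensor rank.

\begin{theorem}[Large Ranks]\label{thm:over}
There is $c>0$ such that, for all $d$ and $1\le r\le cd^{m-1}$,
\[
\E\,\delta_r(S^m(W))^2\ge c\prod_{j=0}^{m-2}\min(1,d^j/r).
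\]
For $m=2,3$ the reverse inequality holds with a constant $C$ in place of $c$. In particular,
\[
\E\,\delta_r(S^3(W))^2\asymp\min(1/r,\ d/r^2)\qquad\text{for }1\le r\le cd^2 .
\]
\end{theorem}

We will find a conditionally Gaussian tensor inside the signature and bound its covariance from below. Let $a=m-1$. Let $W^1,\dots,W^a$ be independent Brownian motions in $\R^n$, defined on $[0,\infty)$ and normalised by $\E|W^j_t|^2=t$. Put
\[
\Phi_t=W^1_t\otimes\cdots\otimes W^a_t .
\]
We write $\mathfrak n(T,s)$ for the number of singular values of a linear map $T$ that are at least $s$.

\begin{lemma}[Contracting One Slot]\label{lem:contract}
Let $T$ be a linear map on $\R^n\otimes\R^l$ with $\mathfrak n(T,s)\ge\alpha nl$. Let $x\in\R^n$, $h>0$ and $g\sim N(0,I/n)$. With probability at least $\alpha^2/48$,
\[
\mathfrak n\Big(T\big((x+hg)\otimes\cdot\,\big),\ hs\sqrt{\alpha/2}\Big)\ge\alpha^2l/48 .
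\]
\end{lemma}

\begin{proof}
There is an orthogonal projection $P$ of rank at least $\alpha nl$ with $|Tz|\ge s|Pz|$ for all $z$. Put $R(y)=P(y\otimes\cdot)$ and $Y=\mathfrak n(R(g),\sqrt{\alpha/2})$. Since $\|R(g)\|\le|g|$,
\[
\alpha l\le\E\|R(g)\|_{\rm HS}^2\le\E[Y|g|^2]+\alpha l/2 .
\]
Using $Y\le l$, $\E|g|^4\le3$ and Cauchy--Schwarz, we get $\E Y\ge\alpha^2l/12$.

Let $Y_\pm=\mathfrak n(R(x\pm hg),h\sqrt{\alpha/2})$. Since $2hR(g)=R(x+hg)-R(x-hg)$, Weyl's inequality gives $Y\le Y_++Y_-$. By symmetry, $\E Y_+\ge\alpha^2l/24$. As $Y_+\le l$, the claim follows.
\end{proof}

\begin{lemma}[Leaving One Time Out]\label{lem:leave}
Let $\mathcal T\subset[0,1]$ consist of $K\le n^a/2$ points with spacing $1/K$, and let $t\in\mathcal T$ with $t\ge1/2$. With probability at least $p_0=p_0(a)>0$,
\[
\dist\big(\Phi_t,\ \operatorname{span}\{\Phi_s:s\in\mathcal T,\ s\ne t\}\big)^2\ge\vartheta_K:=c\prod_{j=0}^{a-1}\min(1,n^j/K).
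\]
\end{lemma}

\begin{proof}
We reveal the factors of $\Phi_t$ one at a time, on shrinking time scales. Put $\alpha_0=1/2$ and, for $1\le j\le a$,
\[
\alpha_j=\alpha_{j-1}^2/96,\qquad h_j=\tfrac12\alpha_j\min(1,n^{a-j}/K),\qquad U_j=(t-h_j,t+h_j).
\]
The windows $U_j$ decrease, and $U_j$ contains at most $2Kh_j\le\alpha_jn^{a-j}$ points of $\mathcal T\setminus\{t\}$. In particular, $U_a$ contains none. Set $U_{a+1}=U_a$.

Let $P_j$ be the projection onto the orthogonal complement of $\{\Phi_s:s\in\mathcal T\setminus U_j\}$. Define a linear map on $(\R^n)^{\otimes(a-j+1)}$ by
\[
T_j=P_j\big(W^1_t\otimes\cdots\otimes W^{j-1}_t\otimes\cdot\,\big).
\]
Let $\mathcal G_j$ be generated by the whole paths $W^1,\dots,W^{j-1}$, together with the paths $W^j,\dots,W^a$ outside $U_j$. Then $T_j$ is $\mathcal G_j$-measurable. Given $\mathcal G_j$, the vector $W_t^j$ is the midpoint of a Brownian bridge, so it has the law of $x+\sqrt{h_j/2}\,g$ with $x$ known.

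Let $\mathcal E_j$ be the event $\mathfrak n(T_j,\varsigma_{j-1})\ge\alpha_{j-1}n^{a-j+1}$, where $\varsigma_0=1$ and $\varsigma_j=\frac12\varsigma_{j-1}\sqrt{h_j\alpha_{j-1}}$. The event $\mathcal E_1$ always holds, because $P_1$ has rank at least $n^a/2$. On $\mathcal E_j$, Lemma \ref{lem:contract} shows that with conditional probability at least $2\alpha_j$,
\[
\mathfrak n\big(P_j(W^1_t\otimes\cdots\otimes W^j_t\otimes\cdot\,),\ \varsigma_j\big)\ge2\alpha_jn^{a-j}.
\]
Replacing $P_j$ by $P_{j+1}$ is a perturbation of rank at most $\alpha_jn^{a-j}$, so this implies $\mathcal E_{j+1}$. Hence $\PP(\mathcal E_{a+1})\ge\prod_{j=1}^a2\alpha_j$. On $\mathcal E_{a+1}$, the distance in question equals $|P_{a+1}\Phi_t|\ge\varsigma_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:over}]
For a positive semidefinite matrix $\Sigma$, let $\tau_\rho(\Sigma)$ be the sum of all but its $\rho$ largest eigenvalues. It is the minimum of $\tr(P\Sigma)$ over orthogonal projections $P$ of corank at most $\rho$, so it is concave in $\Sigma$.

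\textbf{Part 1: The covariance.}
Let $\Sigma=\int_0^1\Phi_t\Phi_t^\top dt$ and $1\le\rho\le cn^a$. Let $K$ be the least even integer with $K\ge8\rho/p_0$. For small $c$ we have $K\le n^a/2$. Write $\Sigma=\int_0^1\Sigma_u\,du$, where $\Sigma_u$ is the average of $\Phi_t\Phi_t^\top$ over the grid $\{(i+u)/K:0\le i<K\}$.

Let $Y$ be the number of grid points at which the conclusion of Lemma \ref{lem:leave} holds, so that $\E Y\ge p_0K/2$. Consider the Gram matrix of the corresponding $Y$ vectors. Each diagonal entry of its inverse is the inverse squared distance of one vector from the span of the others, and so is at most $1/\vartheta_K$. At least $Y/2$ of its eigenvalues are therefore at least $\vartheta_K/2$. Thus $\tau_\rho(\Sigma_u)\ge(Y/2-\rho)\vartheta_K/(2K)$. By concavity,
\begin{equation}\label{eq:tail}
\E\,\tau_\rho(\Sigma)\ge\frac{p_0\vartheta_K}{16}\ge c\prod_{j=0}^{a-1}\min(1,n^j/\rho).
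\end{equation}

\textbf{Part 2: Lower bound.}
For small $c$, the hypothesis on $r$ forces $d\ge m$. Take $n=\lfloor d/m\rfloor$, and obtain $W^1,\dots,W^m$ by rescaling disjoint groups of $n$ coordinates of $W$. Let $T=\int_0^1\Phi_t\otimes dW^m_t$. The groups have zero covariation. By the product rule, $T$ is therefore $(d/n)^{m/2}$ times a sum of $a!$ subtensors of $S^m(W)$, with their slots permuted. Hence $\delta_{a!r}(T)\le C\delta_r(S^m(W))$.

Given $W^1,\dots,W^a$, the tensor $T$ is centred Gaussian with covariance $\Sigma\otimes I_n/n$. The tensors of rank at most $a!r$ form the image of a polynomial map of degree $m$ in $m!\,rn$ variables. Lemma \ref{lem:gauss} gives
\[
\E\,\delta_{a!r}(T)^2\ge\frac1{80}\,\E\,\tau_{Am!rn}(\Sigma\otimes I_n/n)=\frac1{80}\,\E\,\tau_{Am!r}(\Sigma),
\]
and \eqref{eq:tail} proves the lower bound.

\textbf{Part 3: Upper bound.}
Theorem \ref{thm:mart} covers $m=2$, and also $m=3$ with $r\le4d$. For $m=3$ and $r>4d$, divide $[0,1]$ into $K=\lfloor r/(4d)\rfloor$ equal intervals $I_j=[t_{j-1},t_j]$. Let $S_j^2$ and $S_j^3$ be the levels of the signature on $I_j$. Splitting according to the position of the middle time gives
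\[
S^3(W)=\sum_j\Big(W_{t_{j-1}}\otimes W(I_j)\otimes(W_1-W_{t_j})+S^2_j\otimes(W_1-W_{t_j})+W_{t_{j-1}}\otimes S^2_j+S^3_j\Big).
\]
For each $j$, the first three terms have total rank at most $2d+1$. Approximate each $S^3_j$ by at most $d$ boxes, as in Theorem \ref{thm:mart}. The resulting tensor has rank at most $4dK\le r$. By It\^o's isometry, its mean square error is the volume left uncovered, which is at most $K\cdot CK^{-3}/d\le Cd/r^2$.
\end{proof}

\section{Conclusion and Future Directions}\label{sec:conclusion}

The low-rank structure of signatures has a general cause, namely the shape of the simplex. Its precise extent is set by L\'evy's area.

\subsection{Geometric Interpretation}
The part of $\Delta_m$ that is expensive to approximate lies near the faces where $q$ disjoint pairs of times collide. There the signature looks like a product of $q$ small L\'evy areas. This explains each factor in Theorem \ref{thm:main}. Each area contributes $1/\pi$ through its singular values. The ordered positions of the pairs contribute $1/q!$. The logarithms count the ways of sharing the rank among the $q$ areas, and the spline $b_q$ records that no area has more than $d$ singular values.

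\subsection{Future Directions}
\begin{description}
\item[Large Ranks] For $m\ge4$ and ranks between $d^{q-o(1)}$ and $d^{m-1}$, our upper and lower bounds do not match. For $m=3$ and $r$ of order at least $d$, we have the order of the error but not its constant.
\item[Other Processes] For fractional Brownian motion with $H>1/2$ we have the sharp rate but not the constant. The range $1/4<H<1/2$ is not covered.
\item[Numerics] The approximation in Theorem \ref{thm:mart} is an explicit sum of products of increments. At odd levels, the optimal constant comes from \eqref{eq:border}, which involves large cancelling terms. It would be useful to know the best constant when such cancellation is forbidden.
\end{description}

\begin{thebibliography}{AGRSS}
\bibitem[AGRSS]{AGRSS} C. Am\'endola, F. Galuppi, \'A. D. R\'ios Ortiz, P. Santarsiero and T. Seynnaeve, \emph{Decomposing tensor spaces via path signatures}, arXiv:2308.11571.
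\bibitem[BR]{BR} C. Bayer and M. Redmann, \emph{Dimension reduction for path signatures}, arXiv:2412.14723.
\bibitem[CK]{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001).
\bibitem[DO]{DO} D. Jr Dela Cruz and H. Oberhauser, \emph{The singular values of L\'evy's area matrix}, arXiv preprint, June 2026.
\bibitem[dSL]{dSL} V. de Silva and L.-H. Lim, \emph{Tensor rank and the ill-posedness of the best low-rank approximation problem}, SIAM J. Matrix Anal. Appl. 30 (2008).
\bibitem[GJ]{GJ} P. Goldberg and M. Jerrum, \emph{Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers}, Machine Learning 18 (1995).
\bibitem[GS]{GS} F. Galuppi and P. Santarsiero, \emph{Rank and symmetries of signature tensors}, arXiv:2407.20405.
\bibitem[HL]{HL} C. Hillar and L.-H. Lim, \emph{Most tensor problems are NP-hard}, J. ACM 60 (2013).
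\bibitem[KNN]{KNN} A. Karol', A. Nazarov and Ya. Nikitin, \emph{Small ball probabilities for Gaussian random fields and tensor products of compact operators}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem[KO]{KO} F. Kir\'aly and H. Oberhauser, \emph{Kernels for sequentially ordered data}, J. Mach. Learn. Res. 20 (2019).
\bibitem[Ma]{Ma} V. Maiorov, \emph{On best approximation by ridge functions}, J. Approx. Theory 99 (1999).
\bibitem[Pi]{Pi} G. Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, \'Ecole Polytechnique.
\bibitem[St]{St} V. Strassen, \emph{Relative bilinear complexity and matrix multiplication}, J. Reine Angew. Math. 375/376 (1987).
\bibitem[TBO]{TBO} C. T\'oth, P. Bonnier and H. Oberhauser, \emph{Seq2Tens: an efficient representation of sequences by low-rank tensor projections}, ICLR 2021.
\bibitem[TV]{TV} T. Tao and V. Vu, with an appendix by M. Krishnapur, \emph{Random matrices: universality of ESDs and the circular law}, Ann. Probab. 38 (2010).
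\bibitem[Wa]{Wa} H. E. Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. 133 (1968).
\end{thebibliography}

\appendix
\section{Auxiliary Results}

\subsection{Divisor Sums}
Induction on $p\ge1$ gives the standard estimate
\begin{equation}\label{eq:divisor}
\#\{\bk\in\mathbb N^p:k_1\cdots k_p\le z\}\asymp z(\log2z)^{p-1},\qquad z\ge1 .
\end{equation}

\begin{lemma}[Sums over Products]\label{lem:sums}
\emph{(i)} For $p\ge1$ and $\mu>0$,
\[
\sum_{\bk\in\mathbb N^p}\phi(\mu k_1\cdots k_p)\le C_p\,\mu^{-1}L(\mu)^{p-1}.
\]
\emph{(ii)} Fix an integer $a\ge1$ and let $x,y\to\infty$. Then
\[
\frac1{x(\log x)^{q-1}}\sum_{a\le k_1,\dots,k_q\le y}\phi\Big(\frac{k_1\cdots k_q}x\Big)\longrightarrow
\begin{cases}2,&q=1,\ y/x\to\infty,\\ 2b_q(\beta),&q\ge2,\ \log y/\log x\to\beta.\end{cases}
\]
\end{lemma}

\begin{proof}
For (i), split the values of the product into dyadic ranges and use \eqref{eq:divisor}.

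For (ii), note that $\phi$ decreases. The sum is therefore at least the corresponding integral over $[a,y]^q$. It is at most the integral over $[1,y]^q$ plus the terms with some $k_i=1$, which are of lower order by (i). In the variables $\log k_i$, with $k_1\cdots k_q=xe^s$, the integral over $[a,y]^q$ becomes
\[
x\int_\R e^{-|s|}\ \mathbf 1_{[\log a,\log y]}^{*q}(\log x+s)\,ds .
\]
The convolution is at most $(\log x+|s|)^{q-1}$. For fixed $s$, its ratio to $(\log x)^{q-1}$ tends to $1$ in the first case and to $b_q(\beta)$ in the second, whatever the value of $a$. Dominated convergence completes the proof.
\end{proof}

\subsection{Gaussian Vectors and Polynomial Images}
We use Warren's theorem \cite{Wa} in the form given in \cite{GJ}: if $s\ge p$, then $s$ real polynomials of degree at most $m$ in $p$ variables realise at most $(8ems/p)^p$ sign patterns in $\{-1,0,1\}^s$.

\begin{lemma}[Distance to a Polynomial Image]\label{lem:gauss}
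There is an integer $A=A(m)$ with the following property. If $P:\R^p\to\R^D$ is a polynomial map of degree at most $m$, and $\xi$ is a centred Gaussian vector with covariance $\Sigma$, then
\[
\E\dist(\xi,P(\R^p))^2\ge\frac1{80}\,\tau_{Ap}(\Sigma).
\]
\end{lemma}

\begin{proof}
In an eigenbasis, $\xi_i=\sqrt{\mu_i}\,g_i$, where $\mu_1\ge\mu_2\ge\cdots$ and the $g_i$ are independent standard normal variables. Extend this to all $i\ge1$ by setting $\mu_i=0$ and $P_i=0$ for $i>D$. Take $A$ even, and consider the blocks of indices $(s,2s]$ with $s=2^{l-1}Ap$, $l\ge0$.

For a fixed sign $\epsilon_i$, the event $\{|g_i|\ge1,\ \epsilon_ig_i\le0\}$ has probability greater than $0.15$. Fix a sign pattern on a block. By Hoeffding's inequality, fewer than $s/20$ of these events occur with probability at most $e^{-s/50}$. Take a union bound over the patterns realised by $P$ and over the blocks. For large $A$, the total probability is at most $\sum_s(8ems/p)^pe^{-s/50}\le1/2$.

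Outside this event, for every $z\in\R^p$, each block contains at least $s/20$ indices with $|\xi_i-P_i(z)|^2\ge\mu_i\ge\mu_{2s}$. Therefore
\[
|\xi-P(z)|^2\ge\sum_s\frac s{20}\,\mu_{2s}\ge\frac1{40}\sum_s\ \sum_{2s<i\le4s}\mu_i=\frac1{40}\,\tau_{Ap}(\Sigma).\qedhere
\]
\end{proof}

\end{document}
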